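# A direct proof of the Behrend–Noohi comparison theorem for graded Hochschild cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tangent complex of Behrend and Noohi's derived moduli stack of graded algebras is a shift of the graded Hochschild complex. For the coordinate ring of a sufficiently amply polarized scheme $X$, they proved that its cohomology is the reduced $\mathbb G_m$-equivariant Hochschild cohomology of $X$. We give a one-page proof. The scheme $X\times_{B\mathbb G_m}X$ is open in $\operatorname{Proj}(A\otimes A)$, where the bar resolution of $A$ resolves the diagonal by sums of line bundles. Both sides of the theorem are then computed by the same complex.

## 1. Introduction

### The theorem

Let $k$ be a field. Let $A=\bigoplus_{n\ge0}A_n$ be a commutative graded $k$-algebra with $A_0=k$, generated by $A_1$. Put $A_+=A_{>0}$ and $X=\operatorname{Proj}A$. Unadorned tensor products are over $k$.

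For a positively graded $A$-module $M$, the *graded Hochschild cohomology* $HH^*_{\rm gr}(A_+,M)$ is the cohomology of the complex of degree-preserving linear maps
$$C^p_{\rm gr}(A_+,M)=\operatorname{Hom}_{\rm gr}(A_+^{\otimes p},M),\qquad p\ge1,$$
with differential
$$
\begin{aligned}
(d\varphi)(a_1,\dots,a_p)={}&a_1\varphi(a_2,\dots,a_p)+\sum_{i=1}^{p-1}(-1)^i\varphi(\dots,a_ia_{i+1},\dots)\\
&+(-1)^p\varphi(a_1,\dots,a_{p-1})a_p .
\end{aligned}\tag{1}
$$

The line bundle $\mathcal O_X(1)$ defines a morphism $X\to B\mathbb G_m$. Let
$$\Delta:X\to Z:=X\times_{B\mathbb G_m}X$$
be its diagonal, and put $\mathcal H=L\Delta^*\Delta_*\mathcal O_X$. The *reduced equivariant Hochschild cohomology* with values in an $\mathcal O_X$-module $\mathcal F$ is
$$\overline{HH}{}^{\,i}_{\mathbb G_m}(X,\mathcal F)=\operatorname{Ext}^i_X(\tau_{<0}\mathcal H,\mathcal F).$$
We omit $\mathcal F$ when it is $\mathcal O_X$. These are the definitions of [BN].

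**Theorem 1** ([BN, Theorem 2.11]). *Suppose that for every $n>0$:*

* (a) *the map $A_n\to\Gamma(X,\mathcal O_X(n))$ is bijective;*
* (b) *$H^q(X,\mathcal O_X(n))=0$ for all $q>0$.*

*Then there is a canonical isomorphism*
$$HH^*_{\rm gr}(A_+,A_+)\;\cong\;\overline{HH}{}^{\,*}_{\mathbb G_m}(X).$$

This is the one result that [BN] states as a theorem. There it is also assumed that $k$ has characteristic zero and that each $A_n$ is finite-dimensional. We need neither assumption. As in [BN], $X$ may be singular or non-reduced.

### Previous work

The only earlier proof I know is the original one. It works on the punctured cone $Y=\operatorname{Spec}A\setminus\{0\}$ and has four stages.

1. Equivariant Hochschild cohomology of $X$ is identified with the invariant part of the Hochschild cohomology of $Y$, using flat base change and reductivity [BN, Proposition 2.6].
2. Swan's theorem on sheafified Hochschild complexes [Sw] and the localization theorem for Hochschild homology give a model for the Hochschild complex of $Y$ [BN, Lemma 2.9].
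3. A spectral sequence converging to the Hochschild cohomology of $Y$ is built by a Čech argument. This needs the acyclicity on affines of infinite products of quasi-coherent sheaves [BN, Lemma 2.10].
4. The invariant part of the spectral sequence degenerates for degree reasons.

The present proof keeps the bar construction and the degree observation in stage 4, and both are credited to [BN]. Its other ingredients also have precedents:

* Replacing a product by the join $\operatorname{Proj}(A\otimes A)$ is classical in intersection theory [F, Example 8.4.5].
* Computing global Ext from a sheafified graded free resolution is standard; see Smith [Sm, §2].
* Ciocan-Fontanine and Kapranov compare graded and sheaf cotangent complexes by sheafification [CK, Theorem 2.2.2].
* Hochschild cohomology of a scheme is compared with that of an endomorphism algebra in [BH] and [Hu, §6.4], in the setting of tilting objects and exceptional collections.

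We do not use any theorem from these works.

### What is new

The new step is to resolve the diagonal directly on $Z$, viewed as an open subset of the join. This removes stages 1–3. The cone, the group action, Swan's theorem, the localization theorem and infinite products of sheaves all disappear. What remains is basic sheaf theory on Proj and the fact that acyclic objects compute derived functors.

Section 2 is the complete proof. Section 3 shows that the same proof gives more than [BN] states: arbitrary base rings and coefficients, a comparison in low degrees under partial vanishing, and compatibility with products. Section 4 recovers the long exact sequences of [BN], with a shorter argument in the non-commutative case. The moduli construction of [BN] is independent of Theorem 1 and is treated briefly in an appendix.

## 2. Proof of Theorem 1

### Step 1. $Z$ is open in a Proj

By the definition of the fibre product, $Z$ parametrizes two points of $X$ together with an isomorphism between the two pullbacks of $\mathcal O_X(1)$. Thus
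$$Z=\operatorname{Spec}_{X\times X}\bigoplus_{n\in\mathbb Z}\mathcal O_X(n)\boxtimes\mathcal O_X(-n),$$
and $\Delta$ is given by the multiplications $\mathcal O_X(n)\otimes_{\mathcal O_X}\mathcal O_X(-n)\to\mathcal O_X$.

Grade $R=A\otimes A$ by total degree. If $f,g$ are nonempty products of elements of $A_1$, the part of $Z$ over $D_+(f)\times D_+(g)$ is the spectrum of
$$\bigoplus_n (A_f)_n\otimes(A_g)_{-n}=(R_{f\otimes g})_0 .$$
These identifications commute with further localization. So $Z$ is the open subscheme $\bigcup D_+(f\otimes g)$ of $\operatorname{Proj}R$, and $\Delta$ is induced by the multiplication $R\to A$.

We therefore have the usual exact functor $N\mapsto\widetilde N$ from graded $R$-modules to sheaves on $Z$. It preserves direct sums. Since $R$ is generated in degree $1$, each $\widetilde{R(-n)}$ is a line bundle, and
$$\widetilde A=\Delta_*\mathcal O_X,\qquad \Delta^*\widetilde N=(A\otimes_RN)^\sim$$
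(see [Ha, Proposition II.5.12] and its proof).

### Step 2. Sheafify the bar resolution

The normalized bar resolution $B\to A$ of the graded $R$-module $A$ has terms $B_p=A\otimes A_+^{\otimes p}\otimes A$ and differential
$$a_0\otimes\dots\otimes a_{p+1}\longmapsto\sum_{i=0}^p(-1)^i\,a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_{p+1}.$$
It is a resolution because the augmented complex has a $k$-linear contraction. This is $a\mapsto1\otimes a$ on $A$, and $a_0\otimes x\mapsto1\otimes a_0^+\otimes x$ on $B_p$, where $a_0^+$ is the component of $a_0$ in $A_+$.

Put $V_{p,n}=(A_+^{\otimes p})_n$, so that $B_p=\bigoplus_nV_{p,n}\otimes R(-n)$. By Step 1, $\widetilde B$ is a resolution of $\Delta_*\mathcal O_X$ by sums of line bundles, which are flat. Hence $\mathcal H$ is represented by $K=\Delta^*\widetilde B$. Its term in cohomological degree $-p$ is
$$K_p=\bigoplus_nV_{p,n}\otimes\mathcal O_X(-n),$$
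and its differential is
$$
\begin{aligned}
\partial[a_1|\cdots|a_p]={}&a_1[a_2|\cdots|a_p]+\sum_{i=1}^{p-1}(-1)^i[\cdots|a_ia_{i+1}|\cdots]\\
&+(-1)^pa_p[a_1|\cdots|a_{p-1}].
\end{aligned}\tag{2}
$$
In particular $\partial[a]=a-a=0$, so $K_1\to K_0$ is zero. Therefore
$$\tau_{<0}\mathcal H=K_{\ge1}:=(\cdots\to K_2\to K_1).$$

### Step 3. Apply Hom

We have
$$\operatorname{Ext}^q_X(K_p,\mathcal O_X)=\prod_n\operatorname{Hom}_k\big(V_{p,n},H^q(X,\mathcal O_X(n))\big).\tag{3}$$
For $p\ge1$, only $n>0$ occurs in this product.

By (b), the group (3) then vanishes for $q>0$. So $K_{\ge1}$ is a bounded-above complex of objects acyclic for $\operatorname{Hom}_X(-,\mathcal O_X)$, and
$$R\operatorname{Hom}_X(K_{\ge1},\mathcal O_X)\simeq\operatorname{Hom}_X(K_{\ge1},\mathcal O_X).\tag{4}$$

By (a), the group (3) for $q=0$ is $C^p_{\rm gr}(A_+,A_+)$. The transpose of (2) is (1). So the right side of (4) is the complex $C^\bullet_{\rm gr}(A_+,A_+)$. By Step 2, the left side computes $\overline{HH}{}^{\,*}_{\mathbb G_m}(X)$. ∎

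### The acyclicity principle

For completeness, and for use below, here is the textbook fact behind (4).

**(∗)** *Let $D^{p,q}$ be a double cochain complex that vanishes for $p<0$. If its columns $D^{p,\bullet}$ are exact at all positions with $p+q=i$, then its product total complex is exact in degree $i$.*

Indeed, the leftmost nonzero component of a total $i$-cocycle is a vertical cocycle, so it can be removed by subtracting a total coboundary. Repeat this. The correcting cochains lie in distinct columns, so they can be summed.

To obtain (4), choose an injective resolution $\mathcal O_X\to\mathcal I^\bullet$ and apply (∗) to the cokernel of
$$\operatorname{Hom}(K_{\ge1},\mathcal O_X)\hookrightarrow\operatorname{Hom}(K_{\ge1},\mathcal I^\bullet).$$

## 3. What the same proof gives

**Theorem 2.** *Let $k$ be any commutative ring, and let $A$ be as in Section 1, with every $A_n$ projective over $k$. Do not assume (a) or (b). For an $\mathcal O_X$-module $\mathcal F$, put $M=\bigoplus_{n>0}\Gamma(X,\mathcal F(n))$. There is a natural map*
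$$HH^i_{\rm gr}(A_+,M)\longrightarrow\overline{HH}{}^{\,i}_{\mathbb G_m}(X,\mathcal F).$$
*Let $r\ge1$, and suppose $H^q(X,\mathcal F(n))=0$ for $n>0$ and $0<q<r$. Then this map is bijective for $i\le r$ and injective for $i=r+1$.*

*Proof.* The modules $V_{p,n}$ are projective. So $\widetilde B_p$ is still flat, Steps 1 and 2 hold, and (3) holds with $\mathcal F$ in place of $\mathcal O_X$. An injective resolution $\mathcal F\to\mathcal I^\bullet$ gives an inclusion
$$C^\bullet_{\rm gr}(A_+,M)=\operatorname{Hom}(K_{\ge1},\mathcal F)\hookrightarrow\operatorname{Tot}\operatorname{Hom}(K_{\ge1},\mathcal I^\bullet),$$
which defines the map. By (3), the columns of the cokernel have cohomology only where $p\ge1$ and $q\ge r$. By (∗), the cokernel is exact in degrees $\le r$. The long exact cohomology sequence gives the claim. ∎

For example, assume only (a) and $H^1(X,\mathcal O_X(n))=0$ for $n>0$. Then the comparison is already bijective on infinitesimal automorphisms ($i=1$) and first-order deformations ($i=2$), and injective on obstructions ($i=3$).

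**Proposition 3.** *The isomorphism of Theorem 1 respects Yoneda products.*

*Proof.* Both sides vanish in degrees $i\le0$. Since $\operatorname{Hom}_{R,\rm gr}(B,A)=k\oplus C^\bullet_{\rm gr}(A_+,A_+)$, the algebraic side for $i>0$ is $\operatorname{Ext}^i(A,A)$ in the category of graded $R$-modules. The geometric side is a direct summand of
$$\operatorname{Ext}^i_X(\mathcal H,\mathcal O_X)=\operatorname{Ext}^i_Z(\widetilde A,\widetilde A).$$
Our isomorphism sends a cocycle $\varphi:B_i\to A$ to the map $K_i\to\mathcal O_X$ adjoint to $\widetilde\varphi:\widetilde B_i\to\widetilde A$. It is thus the map on Ext groups induced by the exact functor $N\mapsto\widetilde N$, and exact functors preserve Yoneda products. ∎

## 4. The long exact sequences

In this section $k$ is again a field.

### The commutative sequence

Let $\delta:X\to X\times X$ be the ordinary diagonal and put $\mathcal H'=L\delta^*\delta_*\mathcal O_X$. Set
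$$HH^i(X)=\operatorname{Ext}^i(\mathcal H',\mathcal O_X),\qquad\overline{HH}{}^{\,i}(X)=\operatorname{Ext}^i(\tau_{<0}\mathcal H',\mathcal O_X).$$

**Corollary 4** (the sequence of [BN, Corollary 2.13]). *Under (a) and (b) there is an exact sequence*
$$\cdots\to HH^i_{\rm gr}(A_+,A_+)\to\overline{HH}{}^{\,i}(X)\to HH^i(X)\to HH^{i+1}_{\rm gr}(A_+,A_+)\to\cdots.$$

*Proof* (following [BN]). The projection $\rho:Z\to X\times X$ is flat. The preimage of the diagonal is $X\times\mathbb G_m$, in which $\Delta(X)$ is cut out by $t-1$. So there is an exact sequence
$$0\to\rho^*\delta_*\mathcal O_X\xrightarrow{\,t-1\,}\rho^*\delta_*\mathcal O_X\to\Delta_*\mathcal O_X\to0.$$
Since $\rho\Delta=\delta$, applying $L\Delta^*$ gives a distinguished triangle $\mathcal H'\to\mathcal H'\to\mathcal H$. These complexes lie in degrees $\le0$, and the second map is an isomorphism on cohomology sheaves in degree $0$. Its cone is therefore unchanged by $\tau_{<0}$. This gives a distinguished triangle
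$$\mathcal H'\to\tau_{<0}\mathcal H'\to\tau_{<0}\mathcal H.$$
Apply $\operatorname{Ext}^*(-,\mathcal O_X)$ and Theorem 1. ∎

### The non-commutative sequence

Passing to normalized cochains at the outset also shortens the proof of [BN, Corollary 2.5]. Its content is the following algebraic statement.

Let $S=\bigoplus_{n\ge0}S_n$ be an associative graded algebra with $S_0=k$. Let $S\to M$ be a map to a complex of graded $S$-bimodules such that $S_n\to M_n$ is a quasi-isomorphism for all $n>0$.

Let $\mathfrak u$ be the linear category with objects $-1,-2,\dots$ and morphisms $\mathfrak u(-m,-n)=S_{m-n}$. Let $E$ be the $\mathfrak u$-bimodule $E(-m,-n)=M_{m-n}$. Let $E^*\subset E$ be obtained by replacing every $E(-1,-n)$ with $0$.

Write $C(\mathfrak u,-)$ for the Hochschild complex, totalized by products. Restriction along the functor $-n\mapsto-n-1$ defines an endomorphism $\sigma$ of $C(\mathfrak u,E)$.

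**Proposition 5.** *There is a distinguished triangle*
$$C_{\rm gr}(S_+,S_+)\to C(\mathfrak u,E^*)\xrightarrow{\,1-\sigma\,}C(\mathfrak u,E)\xrightarrow{+1}.$$

*Proof.* Replace both Hochschild complexes of $\mathfrak u$ by their homotopy equivalent normalized subcomplexes. A normalized $p$-cochain is defined on strictly increasing chains $-n_0<\dots<-n_p$. Group these chains by their endpoint $n=n_p$. A cochain becomes a sequence $(\psi_n)_{n\ge1}$ in $\operatorname{Hom}_{\rm gr}(S_+^{\otimes p},M)$, and
$$((1-\sigma)\psi)_n=\psi_n-\psi_{n+1}.$$

If $p\ge1$, then $n_0\ge2$, so every cochain takes values in $E^*$. The difference operator is surjective, and its kernel consists of the constant sequences.

If $p=0$, taking values in $E^*$ means that $\psi_1=0$. The difference operator maps these sequences bijectively onto all sequences.

So $1-\sigma$ is surjective on the normalized complexes. Its kernel is the total Hochschild complex with columns $\operatorname{Hom}_{\rm gr}(S_+^{\otimes p},M)$, $p\ge1$. These columns involve $M_n$ only for $n>0$. Hence the map from $C_{\rm gr}(S_+,S_+)$ to the kernel is a quasi-isomorphism on each column. Applying (∗) to its cone shows that it is a quasi-isomorphism. ∎

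In [BN, §2.1], these data come from a polarized Grothendieck category $(\mathscr C,\mathcal O,s)$. There $S_n=\operatorname{Hom}(\mathcal O,s^n\mathcal O)$, and $M_n$ is their model of $R\operatorname{Hom}(\mathcal O,s^n\mathcal O)$. Our hypothesis on $S\to M$ is their Ext-vanishing assumption. The complexes $C(\mathfrak u,E)$ and $C(\mathfrak u,E^*)$ are the ones they use for $HH^*(\mathscr C)$, following [LV], and for $\overline{HH}{}^{\,*}(\mathscr C,\mathcal O)$. Thus Proposition 5 gives their Corollary 2.5, with one short exact sequence in place of their $3\times3$ diagram.

## Appendix. The stack of stable algebras

For completeness we include the finite-type moduli statement of [BN, §3]. The method here is theirs. We only omit the translation into normalized filtrations, which the statement does not need.

Let $k$ be algebraically closed of characteristic zero. Let $V=V_1\oplus\dots\oplus V_q$, with $q\ge2$ and $0<d_i=\dim V_i<\infty$. The group $G=\prod GL(V_i)$ acts on $W=\operatorname{Hom}_{\rm gr}(V\otimes V,V)$ with kernel $\Gamma=\{(t,t^2,\dots,t^q)\}$. Let $\mathrm{Ass}\subset W$ be the closed subscheme of associative products.

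A *test configuration* for $\mu\in\mathrm{Ass}$ is a $\mathbb G_m$-equivariant bundle of graded algebras on $\mathbb A^1$ with fibre $(V,\mu)$ at $1$. It is *trivial* if it is constant, with $\mathbb G_m$ acting through $\Gamma$. Let $w_i$ be the total weight on the degree $i$ part of the fibre at $0$, and put $F(i)=w_i/(id_i)$. Call $\mu$ *stable* if $F(q)>F(1)$ for every non-trivial test configuration.

**Proposition 6** ([BN]). *The stable algebras form an open substack of $[\mathrm{Ass}/(G/\Gamma)]$. It is separated and Deligne–Mumford, with quasi-projective coarse moduli space.*

*Proof.* A finitely generated graded projective $k[t]$-module has a homogeneous basis. So a test configuration is $\mathbb A^1\times V$, with $\mathbb G_m$ acting on $V$ through some $\lambda:\mathbb G_m\to G$. The product over $t\ne0$ is $\lambda(t)\mu$. A given $\lambda$ arises exactly when $\lim_{t\to0}\lambda(t)\mu$ exists, and the configuration is trivial exactly when $\lambda$ lies in $\Gamma$.

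The character $\chi(g)=\det(g_q)^{d_1}\det(g_1)^{-qd_q}$ is trivial on $\Gamma$, and
$$\langle\chi,\lambda\rangle=d_1w_q-qd_qw_1=qd_1d_q\big(F(q)-F(1)\big).$$
By the Hilbert–Mumford criterion [K, Proposition 2.5], $\mu$ is $\chi$-stable if and only if $\langle\chi,\lambda\rangle>0$ for every $\lambda$ outside $\Gamma$ for which the limit exists. So the two notions of stability agree.

The $\chi$-stable locus is open, $G/\Gamma$ acts on it properly with finite stabilizers, and it has a quasi-projective geometric quotient [MFK, Theorem 1.10 and Corollary 2.5]. In characteristic zero the stabilizers are reduced. Restricting to $\mathrm{Ass}$ proves the claim. ∎
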